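\documentclass[12pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}

\begin{document}

{\noindent\Large\bf Malmquist's theorem in arbitrary order and the Painlev\'e property via the geometry of movable singularities}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider algebraic differential systems of any order whose movable singularities are isolated. Algebraic and logarithmic branch points and essential singularities are allowed. We show that the positions of the non-polar singularities define a canonical algebraic quotient of the system, which is trivial exactly when the system has the Painlev\'e property. Two criteria follow. If such a system has one admissible meromorphic solution, then all its movable singularities are poles. This extends Malmquist's theorem from first order to arbitrary order. The same conclusion holds if the system has a group of B\"acklund transformations whose only rational invariants are the functions of the independent variable. The proofs use neither a Lax pair nor a resolution of the singularities of the vector field.
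\end{abstract}

\section{Introduction}

Monic polynomials orthogonal with respect to a weight depending on a parameter $t$ satisfy a recurrence
\begin{equation}
xP_n(x)=P_{n+1}(x)+b_n(t)P_n(x)+a_n^2(t)P_{n-1}(x).
\end{equation}
For semi-classical weights the coefficients solve nonlinear differential systems in $t$, many of which turn out to be Painlev\'e equations \cite{Mag,VA}. Two features of these systems are visible before any identification is made. The coefficients are built from determinants of moments, so they are meromorphic wherever the moments are holomorphic. Also, the shift $n\mapsto n+1$ is a birational symmetry. This raises the following questions. Can a single meromorphic solution force the Painlev\'e property? Can a discrete symmetry? Which geometric object measures the failure of this property?

For second-order systems, Dzhamay, Filipuk and Stokes \cite{DFS} carry out the identification by constructing Okamoto's space of initial conditions \cite{Ok} and locating it in Sakai's classification \cite{Sak}. That procedure relies on the geometry of surfaces. Larger classes of weights lead to systems of higher order, where it is no longer available.

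In this paper we answer the three questions in every order, for systems whose movable singularities are isolated in the sense of Definition \ref{def:iso}. For such a system we prove the following.
\begin{itemize}
\item There is an algebraic quotient system, the \emph{singularity factor}, on which the positions of the non-polar singularities depend and provide local coordinates. It is trivial if and only if the system has the Painlev\'e property (Theorem \ref{thm:factor}).
\item Along a Zariski dense meromorphic solution, every function on this factor is small in the sense of Nevanlinna. Hence \emph{one admissible meromorphic solution implies the Painlev\'e property} (Theorem \ref{thm:malm}).
\item The B\"acklund group acts on the factor through a finite group. Hence \emph{B\"acklund symmetry without rational invariants, other than functions of $t$, implies the Painlev\'e property} (Theorem \ref{thm:back}).
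\end{itemize}
The hypothesis on singularities holds automatically in order one, and for all systems with the quasi-Painlev\'e property. It excludes movable natural boundaries, and we do not know whether it can be removed in general. Proposition \ref{prop:free} covers one situation where it is not needed.

\subsection{Background}

\subsubsection{Differential systems and their singularities}

A \emph{system of order $m-1\ge1$} consists of a smooth irreducible closed subvariety $M\subset\C^N$ of dimension $m$, a regular vector field $\delta$ on $M$, and a regular function $t$ with $\delta t=1$. We assume that $t(M)=\C\setminus S$ with $S$ finite, and that the general fibre of $t$ is irreducible. Any equation $F(t,y,y',\dots,y^{(m-1)})=0$, with $F$ a polynomial that is irreducible over $\overline{\C(t)}$, gives such a system after a hypersurface is removed.

We write $K=\C(M)$, and $z_1,\dots,z_N$ for the coordinates. A \emph{factor} is a $\delta$-stable subfield of $K$ containing $\C(t)$. It is \emph{proper} if its transcendence degree over $\C(t)$ is neither $0$ nor $m-1$.

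Let $y_x(\tau)$ be the solution with $y_x(0)=x$, so that $t=t(x)+\tau$ along it. A \emph{path} for $x$ is a compact piecewise real-analytic path $\gamma$ starting at $0$ such that $t(x)+\gamma$ avoids $S$. The system has the \emph{Painlev\'e property} if every $y_x$ continues meromorphically along every path. If $y_x$ continues meromorphically along $\gamma$ except at its endpoint $\tau_0$, we call $\tau_0$ a \emph{singularity}. Thus poles do not count as singularities below.

\begin{definition}\label{def:iso}
Let $\tau_0$ be a singularity of $y_x$, approached by $\gamma$ from the direction $\theta_0$. It is \emph{isolated} if there are $\varepsilon>0$ and a holomorphic function $\tau_*$ near $x$, with $\tau_*(x)=\tau_0$, such that:
\begin{enumerate}[(i)]
\item for all $x'$ near $x$, the continuation of $y_{x'}$ along $\gamma$, up to a point close to $\tau_0$, extends meromorphically to the sector
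\[
0<|\tau-\tau_*(x')|<\varepsilon,\qquad |\arg(\tau-\tau_*(x'))-\theta_0|<2\pi
\]
of the Riemann surface of the logarithm;
\item for $x'$ outside a pluripolar set, it is not meromorphic at $\tau_*(x')$.
\end{enumerate}
We call $\tau_*$ a \emph{singular time}. The system has \emph{isolated movable singularities} if, for $x$ outside a pluripolar set, all singularities of $y_x$ are isolated.
\end{definition}

The flow translates singularities, so $\delta\tau_*=-1$. In other words, the position $t+\tau_*$ is a local first integral, in general a transcendental one.

The \emph{quasi-Painlev\'e property} requires all singularities reached along paths of finite length to be algebraic. It holds for first-order equations by Painlev\'e's theorem \cite{Pai}, and for the families of \cite{Shi,FH,Kec}; see \cite{Hal} for a recent account. By Lemma \ref{lem:levi}, it implies that the movable singularities are isolated.

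\subsubsection{Malmquist's theorem}

Let $f$ be a solution that is meromorphic for all $t\in\C$, and let $T(r)$ be the characteristic function of the curve $(1:z_1\circ f:\dots:z_N\circ f)$. We call $g\in K$ \emph{small} if $T(r,g\circ f)=o(T(r))$ outside a set of finite measure. The solution is \emph{admissible} if it is Zariski dense in $M$ and the only small elements of $K$ are those of $\C(t)$. In order one, every transcendental solution is admissible.

Malmquist \cite{Mal} proved that a first-order equation with a transcendental meromorphic solution has no movable branch points; see also \cite{Ere}. The closest result in higher dimension is due to Guillot \cite{Gui}, who classified meromorphic vector fields on compact K\"ahler surfaces with one Zariski dense single-valued solution. This covers autonomous second-order equations, with no hypothesis on singularities. In arbitrary order, the meromorphic solutions of the special equations $P(y,y^{(k)})=0$ were recently determined in \cite{Mar,ENZ}.

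\subsubsection{B\"acklund transformations}

A \emph{B\"acklund transformation} is a birational self-map of $M$ that preserves $\delta$ and $t$. Transformations shifting a parameter $n$ are included by making $n$ a coordinate with $\delta n=0$. The idea that systems of Painlev\'e type can be singled out by their symmetries underlies the work of Noumi and Yamada \cite{NY}.

\subsection{Outline of the paper}

Section \ref{sec:steps} describes the method. We construct the singularity factor in Section \ref{sec:factor}, and apply it to meromorphic solutions in Section \ref{sec:mero} and to symmetries in Section \ref{sec:back}. The results we quote are stated in Appendix \ref{app} as (A1)--(A7).

Some of the ideas have clear precedents. The plurisubharmonic variation of domains of existence goes back to Hartogs and Levi, and Brunella \cite{Bru} made it a basic tool for foliations. Our growth estimate plays the role of McQuillan's tautological inequality \cite{McQ}, with Hadamard's determinants taking the place of a reduction of singularities.

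\section{The procedure in arbitrary order}\label{sec:steps}

We abbreviate plurisubharmonic to psh.
\begin{enumerate}[(Step 1)]
\item \textbf{Measure the distance to the singularities.} Radii of meromorphy define psh functions of logarithmic growth on $M$. They are limits of algebraic expressions, namely Hankel determinants of Taylor coefficients.
\item \textbf{Show that the singular times have algebraic level sets.} A Monge--Amp\`ere current of maximal degree splits into closed currents of finite mass. Each has a positive Lelong number along one level set, so Siu's theorem applies.
\item \textbf{Assemble the level sets into a fibration.} An $L^2$ argument shows that they are the fibres of a rational map.
\item \textbf{Compare with a solution or a symmetry.} Along a meromorphic solution, the Hankel determinants have few poles. A symmetry preserves a finite measure on the base, together with the functions of Step 1.
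\end{enumerate}

For a smooth affine variety $Z$ we put $\ell_Z=\frac12\log(1+|z|^2)$, and we write $\Lc(Z)$ for the psh functions bounded above by $C(1+\ell_Z)$ for some $C$. On $M$ we use
\[
\ell=\ell_M,\qquad \omega=dd^c\ell,\qquad \ell_0=\log\max\big(1,\ |t|,\ \max_{a\in S}|t-a|^{-1}\big).
\]
A star denotes upper semicontinuous regularization.

\section{The singularity factor}\label{sec:factor}

\subsection{Radii of meromorphy}

Let $p$ be a polynomial with $p(0)=0$ and $p'(0)\ne0$, and let $\lambda>1$. Let $R_p(x)$ be the radius of the largest disc about $0$ on which $s\mapsto y_x(p(s))$ is meromorphic. Let $r_p(x)$ be the minimum of $1$ and the moduli of the roots of
\[
p'(s)\prod_{a\in S}\big(t(x)+p(s)-a\big).
\]
Then $b=\log(\lambda/r_p)$ is a continuous subharmonic function of $t$, and $0<b\le C(1+\ell_0)$. We expand
\begin{equation}\label{eq:hankel}
z_i\big(y_x(p(s))\big)=\sum_{j\ge0}c^i_j(x)s^j,\qquad H^i_{j,k}=\det\big(c^i_{j+\alpha+\beta}\big)_{0\le\alpha,\beta<k}.
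\end{equation}
Each $c^i_j$ is a linear combination of $z_i,\delta z_i,\dots,\delta^jz_i$ with constant coefficients. Hence the $H^i_{j,k}$ are regular functions on $M$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}[(a)]
\item For $j\ge k$ we have $\frac1{jk}\log|H^i_{j,k}|\le C(1+\ell)$, with $C$ independent of $j$ and $k$.
\item There is $\rho_{p,\lambda}\in\Lc(M)$ with $\rho_{p,\lambda}\ge\max(b,-\log R_p)$, and equality holds outside a pluripolar set.
\item For every $k$ we have $\rho_{p,\lambda}\le\big(\max\big(b,\ \sup_{i,\,j\ge k}\frac1{jk}\log|H^i_{j,k}|\big)\big)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\delta$ extends to a polynomial vector field on $\C^N$. So $y_x(\tau)$ is holomorphic and within distance $1$ of $x$ for $|\tau|\le e^{-C(1+\ell(x))}$. Cauchy's inequalities give $|c^i_j|\le e^{C'(j+1)(1+\ell)}$, and (a) follows.

Put $\varphi_k=\max\big(b,\max_i\limsup_j\frac1{jk}\log|H^i_{j,k}|\big)$. By Hadamard's theorem (A1), $\varphi_k$ decreases pointwise to $\max(b,-\log R_p)$. By (a) and (A3), $\varphi_k^*$ lies in $\Lc(M)$ and equals $\varphi_k$ outside a pluripolar set. The decreasing limit $\rho_{p,\lambda}=\lim_k\varphi_k^*$ satisfies (b) and (c).
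\end{proof}

Let $\B$ be the set of all the functions $\rho_{p,\lambda}$, together with the functions $\log(1+|t-a|^2)$, $a\in\C$. Let $\U$ be the set of finite sums $\sum\chi_i(v_i)$, where $v_i\in\B$ and each $\chi_i:[0,\infty)\to[0,\infty)$ is smooth, convex, nondecreasing and Lipschitz. These sums are nonnegative elements of $\Lc(M)$. We define
\begin{equation}
\mu=\max\{j:\ (dd^cu)^j\ne0\text{ for some }u\in\U\}\ge1,\qquad d=m-\mu.
\end{equation}

\subsection{Local form near isolated singularities}

\begin{lemma}\label{lem:levi}
For any system, the following hold for all $x$ outside a pluripolar set.
\begin{enumerate}[(a)]
\item If $y_x$ reaches a pole $\tau_0$ along a path, then $y_{x'}(\tau)$ is meromorphic in $(\tau,x')$ near $(\tau_0,x)$.
\item Every algebraic branch point of $y_x$ reached along a path is isolated.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following countably many data: a ball $V\subset M$ from a countable base, a disc $D$ with rational centre and radius, a rational polygonal path from $0$ to $\partial D$, and an integer $e\ge1$. We require that every $y_{x'}$, $x'\in V$, continues holomorphically along the path followed by $e$ turns around $\partial D$. Let $Z$ be the set of $x'\in V$ for which the solution closes up after these $e$ turns and all symmetric polynomials in its $e$ branches extend meromorphically to $D$. We discard all those sets $Z$ that are pluripolar.

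If $Z$ is not pluripolar, the solution closes up for all $x'\in V$. By Levi's theorem (A2), the symmetric polynomials extend meromorphically to $D\times V$. For $e=1$ this proves (a).

If $e>1$ and the branches are distinct, they define meromorphic functions on a normal $e$-sheeted cover of $D\times V$. The branch locus avoids $\partial D\times V$, so it is finite over $V$. After we discard a proper analytic subset of $V$, this locus is locally a disjoint union of graphs $\tau=\tau_*(x')$. Near each graph the cover is obtained by extracting roots of $\tau-\tau_*(x')$.

Now let $\tau_0$ be a branch point of order $e$ of $y_x$, with $x$ not discarded. Choose $D$ so small that $\tau_0$ is the only branch point on the $e$ sheets. Then there is exactly one graph near $x$, and $y_{x'}$ is a Puiseux series with $e$ distinct branches around it. This proves (b).
\end{proof}

For the rest of this section we assume that the system has isolated movable singularities.

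\begin{lemma}\label{lem:local}
Let $x$ lie outside the exceptional sets of Definition \ref{def:iso} and Lemma \ref{lem:levi}, and fix $(p,\lambda)$.
\begin{enumerate}[(a)]
\item There are finitely many singular times $\tau_j$, possibly none, such that near $x$
\[
\rho_{p,\lambda}=\max\big(b,\ \max_j(-\log|s_j|)\big),\qquad s_j=p^{-1}(\tau_j),
\]
for suitable local inverses of $p$.
\item For each of these $\tau_j$ there are two elements of $\B$ which, near $x$, are smooth functions of $\tau_j$ alone and form real local coordinates in the $\tau_j$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R_p(x)>e^{-b(x)}$, the same holds near $x$ by Lemma \ref{lem:levi}(a), and then $\rho_{p,\lambda}=b$ near $x$.

Otherwise $R=R_p(x)<r_p(x)$. Then $p$ is locally univalent on $|s|\le R$ and maps radii to paths. The singular points of $y_x\circ p$ on the circle $|s|=R$ form a closed set. It is discrete by Definition \ref{def:iso}, hence finite; call these points $s_j(x)$. By Definition \ref{def:iso} near them, and by Lemma \ref{lem:levi}(a) elsewhere, there is $R'>R$ with the following property. For $x'$ near $x$, the map $y_{x'}\circ p$ is meromorphic on the disc $|s|<R'$ slit radially outwards from the points $s_j(x')$. Hence $R_p=\min_j|s_j|$ outside a pluripolar set. Two psh functions that agree almost everywhere are equal, so (a) follows.

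For (b), put $q_\pm(\sigma)=p(\sigma+\kappa_\pm\sigma^2)$ with $\kappa_\pm=\epsilon e^{\pm i\theta}/s_j(x)$. Here $\theta>0$ is small, and $\epsilon>0$ is then taken small. In the $\sigma$-plane the singular points are $\sigma_l^\pm$, where
\[
\log\sigma^\pm_l=\log s_l-\kappa_\pm s_l+O(\epsilon^2).
\]
So $\sigma_j^\pm$ is strictly closer to $0$ than the others. The disc $|\sigma|<|\sigma_j^\pm|$ has a convex image in the $s$-plane, which contains $0$ and none of the $s_l$, and therefore avoids the slits. For $1<\lambda'<\lambda$ and $\epsilon$ small, we get $\rho_{q_\pm,\lambda'}=-\log|\sigma_j^\pm|$ near $x$. Finally,
\[
\frac{d\log\sigma_j^+}{d\log\sigma_j^-}=1-2i\epsilon\sin\theta+O(\epsilon^2)
\]
is not real. So the two functions have independent differentials.
\end{proof}

\begin{lemma}\label{lem:chart}
There are a coordinate polydisc $U\subset M$, whose first $\mu$ coordinates $h=(t,\tau_1,\dots,\tau_{\mu-1})$ are $t$ and singular times, and a tuple $w=(w_1,\dots,w_{2\mu})$ of elements of $\B$, such that $w|_U=W\circ h$. Here $W$ is a diffeomorphism of $h(U)$ onto an open set $\Omega\subset\R^{2\mu}$.
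\end{lemma}

\begin{proof}
Take $u\in\U$ with $(dd^cu)^\mu\ne0$. The measure $(dd^cu)^\mu\wedge\omega^d$ does not charge pluripolar sets, so its support contains a point $x$ to which Lemma \ref{lem:local} applies. Near $x$, the function $u$ is the pullback of a continuous psh function under a holomorphic map whose components are $t$ and singular times. This map has generic rank at least $\mu$, since otherwise $(dd^cu)^\mu$ would vanish near $x$.

At a nearby point, choose $\mu-1$ of the singular times that are independent together with $t$. For each of them take the two functions of Lemma \ref{lem:local}(b). For $t$ take $\log(1+|t-a|^2)$ for two general values of $a$. Then shrink the neighbourhood.
\end{proof}

We fix these data. The fibres of $h$ in $U$ are the $d$-dimensional \emph{plaques} $F_a=U\cap w^{-1}(a)$, $a\in\Omega$. Put
\begin{equation}\label{eq:u}
u=\sum_{i=1}^{2\mu}\log(1+e^{w_i})\in\U,\qquad \Theta=(dd^cu)^\mu.
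\end{equation}
On $U$, the function $u$ is the pullback under $h$ of a smooth strictly psh function. Hence
\begin{equation}\label{eq:disint}
\Theta|_U=\int_\Omega\kappa(a)[F_a]\,da
\end{equation}
with $\kappa$ continuous and positive.

\subsection{Algebraicity of the level sets}

In this subsection we assume $d\ge1$. If $d=0$, Lemma \ref{lem:pi} holds with $\pi$ the identity. Let $\bar F_a$ be the Zariski closure of $F_a$ in $M$.

\begin{lemma}\label{lem:alg}
For almost every $a\in\Omega$, the variety $\bar F_a$ has dimension $d$. Each $v\in\B$ is constant on $\bar F_a$ for almost every $a$.
\end{lemma}

\begin{proof}
Let $v\in\B$, and let $\chi$ be as in the definition of $\U$. Since $\mu$ is maximal, $(dd^c(u+\chi(v)))^{\mu+1}=0$. All terms in the expansion are positive, so $dd^c\chi(v)\wedge\Theta=0$. Taking $\chi(s)=s$, and $\chi(s)=s^2$ on a long interval, we find
\begin{equation}\label{eq:null}
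dd^cv\wedge\Theta=0,\qquad dd^c(v^2)\wedge\Theta=0.
\end{equation}
Locally, let $v_\epsilon\ge0$ be smooth psh functions decreasing to $v$. By (A3),
\[
0\le2\,dv_\epsilon\wedge d^cv_\epsilon\wedge\Theta\le dd^c(v_\epsilon^2)\wedge\Theta\longrightarrow0.
\]
By the Cauchy--Schwarz inequality, $dv_\epsilon\wedge\Theta\to0$ locally in mass. Apply this to the components of $w$ and use dominated convergence. It follows that $\Phi(w)\Theta$ is closed for every smooth function $\Phi$ on $\R^{2\mu}$.

Take $\Phi\ge0$ with compact support and integral $1$, and put
\[
\Theta_{a,\epsilon}=\epsilon^{-2\mu}\,\Phi\big((w-a)/\epsilon\big)\,\Theta.
\]
These are closed positive currents on $M$, and $\int_{\R^{2\mu}}\Theta_{a,\epsilon}\,da=\Theta$. The mass $\int_M\Theta_{a,\epsilon}\wedge\omega^d$ is the value at $a$ of a mollification of $w_*(\Theta\wedge\omega^d)$, which is a finite measure by (A3). By the Hardy--Littlewood maximal theorem, this mass stays bounded as $\epsilon\to0$, for almost every $a$.

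For such $a\in\Omega$, any weak limit $\Theta_a$ is a closed positive current of finite mass. By \eqref{eq:disint} it equals $\kappa(a)[F_a]$ on $U$. By (A4), $\bar F_a$ has dimension $d$ and $\Theta_a\ge\kappa(a)[\bar F_a]$.

Fatou's lemma now gives $\Theta\ge\Theta':=\int_\Omega\kappa(a)[\bar F_a]\,da$. Both $\Theta'$ and $\Theta-\Theta'$ are closed and positive. So $dd^c(v\Theta')$ and $dd^c(v(\Theta-\Theta'))$ are positive, and their sum is zero by \eqref{eq:null}. Hence $dd^c(v[\bar F_a])=0$ for almost every $a$. Thus $v$ is pluriharmonic and nonnegative on the regular part of $\bar F_a$. It is therefore constant, by the Liouville property in (A3).
\end{proof}

A family of algebraic subvarieties may still depend transcendentally on its parameters. The next lemma excludes this.

\begin{lemma}\label{lem:pi}
There are a dense Zariski open set $M^\circ\subset M$, a smooth affine variety $Y$ of dimension $\mu$, and a smooth surjective morphism $\pi:M^\circ\to Y$ with connected fibres, such that:
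\begin{enumerate}[(a)]
\item after shrinking $U$, we have $U\subset M^\circ$, and $\pi$ and $h$ have the same fibres in $U$;
\item every $v\in\B$ has the form $v_Y\circ\pi$ on $M^\circ$, with $v_Y\in\Lc(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomials of a given degree that vanish on a plaque form the kernel of a matrix depending holomorphically on the value of $h$. So, outside countably many proper analytic subsets of $h(U)$, the Hilbert function of $\bar F_a$ is constant. After shrinking $U$, the projective closures of the $\bar F_a$ therefore define a holomorphic map from $h(U)$ to a Hilbert scheme. Let $A$ be the Zariski closure of its image. It is irreducible, and we restrict to the Zariski open part that parametrizes integral varieties of dimension $d$ meeting $M$.

\emph{We claim that each $v\in\B$ is constant on the very general member of $A$.} By (A5) there is a constant $C$, and for every integer $q\ge1$ there is a finite set $G_q$ of regular functions on $M$, such that
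\begin{equation}\label{eq:OT}
\int_M|g|^2e^{-2qv-C\ell}\omega^m<\infty\quad(g\in G_q),\qquad qv\le\log\max_{g\in G_q}|g|+O(1).
\end{equation}
By Lemma \ref{lem:alg}, $w\equiv a$ on $\bar F_a$ for almost every $a$, so these varieties are pairwise disjoint. Fix a nonzero regular $m$-form $\eta$ on $M$. Its pullback to the family of the $\bar F_a$ is $dh_1\wedge\dots\wedge dh_\mu\wedge\eta_a$. For almost every $a$, the form $\eta_a$ is a nonzero rational $d$-form on $\bar F_a$, and $v$ is constant on $\bar F_a$. By Fubini's theorem, for almost every $a$,
\[
\int_{\bar F_a}|g|^2\,|\eta_a|^2e^{-C'\ell}<\infty\qquad\text{for all }q\text{ and all }g\in G_q,
\]
with $C'$ independent of $q$. This bounds the pole orders of $g|_{\bar F_a}$ at infinity, independently of $q$. So all these restrictions lie in one finite-dimensional space, and they agree with polynomials of degree at most some $D(a)$.

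Choose $D$ such that the set of $a$ with $D(a)\le D$ lies in no proper analytic subset of $h(U)$. Its image is Zariski dense in $A$. For a fixed $g$, the condition that $g$ agree on a member $F$ with a polynomial of degree at most $D$ is constructible in $F$. It therefore holds on a dense Zariski open subset of $A$. So on a very general $F$ it holds for all $g\in\bigcup_qG_q$, and \eqref{eq:OT} gives $v\le(D/q)\ell+O(1)$ on $F$ for every $q$. By (A3), $v$ is constant on $F$. This proves the claim.

Let $x$ be a very general point of $U$. Among the members through $x$, those on which $w$ is constant are dense, by the claim. Such a member meets $U$ inside the plaque through $x$ and has dimension $d$, so it is the closure of that plaque. Hence exactly one member passes through $x$, and the universal family maps birationally onto $M$. We obtain a dominant rational map $\pi$ from $M$ to $A$. Restricting it to suitable Zariski open sets gives (a).

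For a local section $s$ of $\pi$, the psh functions $v$ and $v\circ s\circ\pi$ agree almost everywhere, hence everywhere. So $v=v_Y\circ\pi$ with $v_Y$ psh. The function $y\mapsto\inf\{|x|:\pi(x)=y\}$ is semialgebraic and locally bounded on $Y$, so it has polynomial growth. Hence $v_Y\in\Lc(Y)$.
\end{proof}

In particular, the function \eqref{eq:u} descends to $u_Y\in\Lc(Y)$, and
\begin{equation}\label{eq:mass}
0<\int_Y(dd^cu_Y)^\mu<\infty.
\end{equation}

\subsection{The factor and the Painlev\'e property}

We put $K_{\rm s}=\pi^*\C(Y)$ and call it the \emph{singularity factor}. We say that a local holomorphic function \emph{depends only on} a subfield of $K$ if, at a general point, its differential lies in the span of the differentials of elements of that subfield.

\begin{theorem}\label{thm:factor}
Suppose that the system has isolated movable singularities. Then $K_{\rm s}$ is a factor, algebraically closed in $K$, and:
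\begin{enumerate}[(a)]
\item every singular time depends only on $K_{\rm s}$;
\item there are $\mu-1$ singular times which, together with $t$, are local coordinates on $Y$;
\item $K_{\rm s}=\C(t)$ if and only if the system has the Painlev\'e property.
\end{enumerate}
By (a) and (b), $K_{\rm s}$ is the smallest subfield that contains $\C(t)$, is algebraically closed in $K$, and satisfies (a).
\end{theorem}

\begin{proof}
The fibres of $\pi$ are irreducible. So $K_{\rm s}$ is algebraically closed in $K$, and it consists of the rational functions that are locally functions of $h$ on $U$. It contains $t$. It is $\delta$-stable because $\delta h=(1,-1,\dots,-1)$. Part (b) is Lemma \ref{lem:pi}(a).

(a) Let $\tau_*$ be a singular time, defined near $x$ by a path $\gamma$. Take a point $\tau'$ of $\gamma$ that is very close to the endpoint and is not a pole. The flow up to $\tau'$, along $\gamma$ deformed to avoid poles, is a local biholomorphism $\phi$. It preserves the foliation defined by $\pi$, since $K_{\rm s}$ is $\delta$-stable. For $p(s)=s$, Definition \ref{def:iso} gives $\rho_{p,2}\circ\phi=-\log|\tau_*-\tau'|$ near $x$. By Lemma \ref{lem:pi}(b), $|\tau_*-\tau'|$ is locally constant on the fibres of $\pi$. Hence so is the holomorphic function $\tau_*$.

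(c) If the system has the Painlev\'e property, there are no singular times. So $\mu=1$ by (b), and $K_{\rm s}=\C(t)$.

Conversely, let $K_{\rm s}=\C(t)$, and take $p(s)=s$. On a dense Zariski open set, $\rho_{p,2}$ is a function of $t$. Using local sections of the surjective submersion $t:M\to\C\setminus S$, we see that this function is bounded above near every point of $\C\setminus S$. Since $\rho_{p,2}$ is psh, it is bounded above on $t^{-1}(E)$ for every compact $E\subset\C\setminus S$. By Lemma \ref{lem:rho}(b), every solution starting over $E$ is meromorphic on a disc whose radius depends only on $E$. So every solution continues meromorphically along every path.
\end{proof}

\section{Meromorphic solutions}\label{sec:mero}

An \emph{algebraic weight} is a function $\varphi=\alpha\log\max(1,|g_1|,\dots,|g_e|)$, with $g_i\in K$ and $\alpha>0$ rational. Finite sums and maxima of algebraic weights are algebraic weights. For a meromorphic solution $f$, let $T(r,\varphi)$ be $\alpha$ times the characteristic function of $(1:g_1\circ f:\dots:g_e\circ f)$. It is additive in $\varphi$ up to $O(1)$. The functions $\ell$ and $\ell_Y\circ\pi$ differ from algebraic weights by bounded functions, and we treat them as such. Thus $T(r,\ell)=T(r)+O(1)$.

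We write $S(r)$ for a term that is $O(\log^+T(r)+\log r)$ outside a set of finite measure. When $f$ is rational, we also require $S(r)\le C\log r+O(1)$ with $C$ independent of $f$.

\subsection{Growth of the Hankel determinants}

The results of this subsection need no hypothesis on singularities.

\begin{lemma}\label{lem:hankel}
Fix $k$. Let $\psi$ be the maximum of $\ell_0$ and of finitely many functions $\frac1{jk}\log|H^i_{j,k}|$ with $j\ge k$, formed from any polynomials $p$. Then every meromorphic solution satisfies
\[
T(r,\psi)\le\frac4k\,T(r)+S(r).
\]
\end{lemma}

\begin{proof}
Put $g=z_i\circ f$, which we may assume is not identically zero. Along $f$, the function $c_j^i$ is the coefficient of $s^j$ in $g(t+p(s))$. It is a linear combination of $g,g',\dots,g^{(j)}$, so
\[
\frac1{jk}\log|H^i_{j,k}\circ f|\le\frac1k\log^+|g|+\sum_{l\le j+2k}\log^+\Big|\frac{g^{(l)}}g\Big|+O(1).
\]
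By the lemma on the logarithmic derivative \cite{NW}, the proximity function of $\psi$ is at most $1/k$ times that of $f$, plus $S(r)$.

Now let $t_0$ be a pole of $g$ of order $e$. For $t$ near $t_0$, the equation $t+p(s)=t_0$ has one small root $s_0(t)$, and $s_0$ has a simple zero at $t_0$. Hence
\[
g(t+p(s))=\sum_{l=1}^e\frac{a_l(t)}{(s-s_0(t))^l}+G(t,s),
\]
with $a_l$ and $G$ holomorphic. Accordingly, the matrix in \eqref{eq:hankel} is a sum of two matrices. The second is holomorphic at $t_0$. The first is the Hankel matrix of a rational function of degree at most $e$, so it has rank at most $e$, and its entries have poles of order at most $e+j+2k$.

Expand the determinant by columns. The terms with more than $e$ columns from the first matrix vanish. So $H^i_{j,k}\circ f$ has a pole of order at most
\[
\min(e,k)\,(e+j+2k)\le e(j+3k)\le\frac{4e}k\cdot jk.
\]
These determinants have no other poles. At each point, the pole order of $\psi$ is the maximum of the normalized pole orders of its terms. So the counting function of $\psi$ is at most $4/k$ times that of $f$, plus the contribution $O(\log r)$ of $\ell_0$. Adding the two estimates proves the lemma.
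\end{proof}

\begin{proposition}\label{prop:small}
Let $u\in\U$, and let $\varphi$ be an algebraic weight. Suppose that $\varphi+v\le u$ on a dense Zariski open set, for some psh function $v\not\equiv-\infty$. Then for every $\varepsilon>0$ there is a proper algebraic subset of $M$ such that every meromorphic solution not contained in it satisfies
\[
T(r,\varphi)\le\varepsilon T(r)+S(r).
\]
\end{proposition}

\begin{proof}
Fix $k$ and a rational number $\eta>0$. Let $\psi_J$ be the maximum of $\ell_0$ and of all the functions $\frac1{jk}\log|H^i_{j,k}|$ with $k\le j\le J$, for the finitely many polynomials $p$ that occur in $u$. Put $\psi=(\sup_J\psi_J)^*$. By Lemma \ref{lem:rho}, we have $\psi\in\Lc(M)$ and
\[
u\le C_0(\psi+1)
\]
for an integer $C_0$ that is \emph{independent of $k$}.

The functions $\psi_J+\eta\ell$ increase almost everywhere to $\psi+\eta\ell$. By (A3),
\[
\liminf_{J\to\infty}\int_M\big(dd^c(\psi_J+\eta\ell)\big)^m\ge\int_M\big(dd^c(\psi+\eta\ell)\big)^m>0.
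\]
So for large $J$ we can apply (A6) with $\beta=2$. It gives a psh function $v'\not\equiv-\infty$ with $v'+\psi+\eta\ell\le2(\psi_J+\eta\ell)$. Therefore
\[
\varphi+(v+C_0v')\le2C_0(\psi_J+\eta\ell)+C_0.
\]
By (A7) and Lemma \ref{lem:hankel}, every meromorphic solution outside a proper algebraic subset satisfies
\[
T(r,\varphi)\le C_0\Big(\frac8k+3\eta\Big)T(r)+S(r).
\]
It remains to take $k$ large and $\eta$ small.
\end{proof}

\subsection{Malmquist's theorem}

\begin{theorem}\label{thm:malm}
Consider a system of any order with isolated movable singularities, and let $f$ be a Zariski dense meromorphic solution. Then every element of the singularity factor is small along $f$. In particular, if the system has an admissible meromorphic solution, then it has the Painlev\'e property.
\end{theorem}

\begin{proof}
Choose $C$ with $u_Y\le C(1+\ell_Y)$. By \eqref{eq:mass}, we can apply (A6) on $Y$ to these two functions, with $\beta$ close to $1$. This gives a rational number $c>0$ and a psh function $v\not\equiv-\infty$ on $Y$ such that $c\,\ell_Y+v\le u_Y$. Pull this inequality back to $M^\circ$ and apply Proposition \ref{prop:small}. For every $\varepsilon>0$ we get
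\begin{equation}\label{eq:main}
T(r,\ell_Y\circ\pi)\le\varepsilon T(r)+S(r)
\end{equation}
for all meromorphic solutions outside a proper algebraic subset depending on $\varepsilon$.

A Zariski dense solution satisfies \eqref{eq:main} for every $\varepsilon$. It is transcendental, so $S(r)=o(T(r))$. A diagonal choice of the exceptional sets gives $T(r,\ell_Y\circ\pi)=o(T(r))$ outside a set of finite measure. Every $g\in K_{\rm s}$ is a rational function of the coordinates of $Y$, so it is small. If $f$ is admissible, then $K_{\rm s}=\C(t)$, and Theorem \ref{thm:factor}(c) applies.
\end{proof}

In order one both hypotheses are automatic for a transcendental solution, and we recover Malmquist's theorem. For systems without proper factors we obtain a statement about all meromorphic solutions at once.

\begin{corollary}\label{cor:dich}
Consider a system with isolated movable singularities and no proper factor. Then either it has the Painlev\'e property, or there is a proper algebraic subset of $M$ such that all meromorphic solutions not contained in it are rational, of bounded degree.
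\end{corollary}

\begin{proof}
If the Painlev\'e property fails, then $K_{\rm s}=K$. Hence $T(r)\le C\,T(r,\ell_Y\circ\pi)+O(1)$ for all solutions outside a proper algebraic subset, with $C$ independent of the solution. Taking $\varepsilon=1/(2C)$ in \eqref{eq:main} gives $T(r)\le S(r)$. So $f$ is rational. Dividing by $\log r$ then bounds its degree.
\end{proof}

When there are enough isolated singularities, the other singularities may be arbitrary.

\begin{proposition}\label{prop:free}
Let the system be arbitrary. Suppose that one solution $y_x$ has $m-1$ isolated singularities whose singular times, together with $t$, have independent differentials at $x$. Then the second alternative of Corollary \ref{cor:dich} holds.
\end{proposition}

\begin{proof}
Deform the path leading to the $j$-th singularity into a smooth immersed arc, which avoids the poles of $y_x$ until it enters the sector of Definition \ref{def:iso} and which ends with a straight segment. Thicken this arc to a thin immersed disc with analytic boundary, having the singularity on its boundary. Its Riemann map extends, locally univalently, to a slightly larger disc. Rescale the map and approximate it by a polynomial $p_j$.

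For $\lambda$ close to $1$ we then have $\rho_{p_j,\lambda}=-\log|p_j^{-1}(\tau_j)|$ near $x$. So
\[
u=\log(1+|t|^2)+\sum_j\log(1+e^{\rho_{p_j,\lambda}})\in\U
\]
is strictly psh near $x$. Thus \eqref{eq:mass} holds with $Y=M$ and $\mu=m$. The proofs of \eqref{eq:main} and of Corollary \ref{cor:dich} now apply, with $\pi$ the identity.
\end{proof}

\begin{remark}
Admissibility cannot be dropped from Theorem \ref{thm:malm}. Consider
\[
\xi'=\xi+1,\qquad \zeta'=(\xi+1)\Big(\zeta+1+\frac{\zeta}{2\xi}\Big),
\]
whose general solution is
\[
\xi=c_1e^t-1,\qquad \zeta=\xi^{1/2}e^{\xi}\Big(c_2+\int_0^\xi s^{-1/2}e^{-s}\,ds\Big).
\]
It has movable square-root branch points at the zeros of $\xi$, and $K_{\rm s}=\C(t,\xi)$. For $c_1=1$ and $c_2=0$, the function $\zeta$ is a transcendental entire function of $\xi$, and we obtain a Zariski dense entire solution. Along this solution $\xi$ is small, as the theorem predicts.
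\end{remark}

\section{B\"acklund transformations}\label{sec:back}

Meromorphy of a solution is unaffected by a birational change of variables. This gives the following invariance.

\begin{lemma}\label{lem:inv}
Suppose that the system has isolated movable singularities, and let $\sigma$ be a B\"acklund transformation. Then $\sigma$ induces a birational map $\sigma_Y$ of $Y$. On a dense Zariski open set, $v_Y\circ\sigma_Y=v_Y$ for all $v\in\B$.
\end{lemma}

\begin{proof}
Work on a Zariski open set on which $\sigma$ is an isomorphism onto its image. There $y_{\sigma(x)}=\sigma\circ y_x$, so $R_p\circ\sigma=R_p$. Since also $t\circ\sigma=t$, Lemma \ref{lem:rho}(b) gives $v\circ\sigma=v$ almost everywhere, and hence everywhere on this set.

Thus $\sigma$ maps a general fibre of $\pi$ onto a $d$-dimensional variety on which $w$ is generically constant. Such a variety through a general point of $U$ is the closure of a plaque, that is, a fibre of $\pi$. So $\sigma$ permutes the general fibres, and the lemma follows.
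\end{proof}

\begin{theorem}\label{thm:back}
Consider a system of any order with isolated movable singularities, and let $G$ be a group of B\"acklund transformations. Then $G$ acts on the singularity factor through a finite group. In particular, if every $G$-invariant rational function on $M$ lies in $\C(t)$, then the system has the Painlev\'e property.
\end{theorem}

\begin{proof}
Let $\nu=(dd^cu_Y)^\mu$. This is a finite measure on $Y$ that charges no proper subvariety. By Lemma \ref{lem:inv} it is invariant under $G$. On the open set $V=\pi(U)$ the map $w_Y$ is injective, and $\nu(V)>0$.

Suppose that $\sigma_Y$ maps a nonempty open subset of $V$ into $V$. Since $w_Y\circ\sigma_Y=w_Y$, it fixes that subset pointwise, so it is the identity. Therefore the images of $V$ under distinct transformations $\sigma_Y$ are disjoint up to sets of $\nu$-measure zero. There are at most $\nu(Y)/\nu(V)$ of them.

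It follows that $K_{\rm s}$ is a finite extension of its subfield of $G$-invariants. If that subfield is $\C(t)$, then $K_{\rm s}=\C(t)$, because $\C(t)$ is algebraically closed in $K$. Theorem \ref{thm:factor}(c) now applies.
\end{proof}

\begin{remark}
If there is no proper factor and the Painlev\'e property fails, then $K_{\rm s}=K$ and the whole B\"acklund group is finite. For such systems with isolated movable singularities, a single symmetry of infinite order therefore implies the Painlev\'e property.
\end{remark}

\begin{remark}
For recurrence coefficients, take $G$ to be generated by the shift $n\mapsto n+1$, with $n$ as a coordinate. Suppose that the discrete system has no rational conserved quantity other than the functions of $t$. Then the compatible differential system either has the Painlev\'e property or has movable singularities that are not isolated. This holds whatever its order.
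\end{remark}

\section{Conclusions}

We have attached to every differential system with isolated movable singularities an algebraic factor that carries all its non-polar singularities. A meromorphic solution makes this factor small, and the B\"acklund group acts on it through a finite group. So each of the two features of recurrence coefficients noted in the introduction leads, under a non-degeneracy condition, to the Painlev\'e property. In particular, a quasi-Painlev\'e system of any order with movable branch points has no admissible meromorphic solution, and its B\"acklund group has a rational invariant outside $\C(t)$.

The functions $\rho_{p,\lambda}$ and Proposition \ref{prop:small} are available for every system. Isolated singularities were needed to produce the holomorphic first integrals $t+\tau_*$, whose level sets carry Lelong numbers. A natural boundary need not supply such integrals. Whether the two criteria hold without the hypothesis of isolated singularities is left open.

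\appendix
\section{Standard results used in the proofs}\label{app}

Below, $Z$ is a smooth irreducible affine variety of dimension $e$.

\begin{enumerate}[({A}1)]
\item \emph{Hadamard's theorem} \cite{Had}. Let $g=\sum c_js^j$ be a convergent germ. Let $R_l$ be the radius of the largest disc about $0$ on which $g$ is meromorphic with at most $l$ poles, counted with multiplicity. Then
\[
\limsup_j\big|\det(c_{j+\alpha+\beta})_{0\le\alpha,\beta<k}\big|^{1/j}=(R_0R_1\cdots R_{k-1})^{-1}.
\]
The $R_l$ increase to the radius of meromorphy of $g$.

\item \emph{Levi's theorem} \cite{Siu2}. Let $D$ be a disc, $V$ a ball, and $g$ a holomorphic function near $\partial D\times V$. If $g(\cdot,x)$ extends meromorphically to $D$ for a non-pluripolar set of $x\in V$, then $g$ extends meromorphically to $D\times V$.

\item \emph{Pluripotential theory} \cite{BT,Dem1}. The supremum and the upper limit of a sequence of psh functions that is locally bounded above differ from their regularizations only on a pluripolar set. Products of currents $dd^cv$, with $v$ locally bounded and psh, do not charge pluripolar sets and are weakly continuous under monotone convergence. If the functions lie in $\Lc(Z)$, these products have finite mass with respect to $dd^c\ell_Z$. We also use the Liouville property. A psh function bounded above on a connected quasi-projective manifold is constant. So is a psh function on an irreducible affine variety that is at most $\epsilon\log(2+|z|)+O(1)$ for every $\epsilon>0$.

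\item \emph{The theorems of Skoda--El Mir and Siu} \cite{Siu1,Dem1}. Let $\Theta$ be a closed positive current of bidimension $(d,d)$ on $\C^N$ with finite Fubini--Study mass. Its extension by zero to $\p^N$ is closed. For $c>0$, the points where its Lelong number is at least $c$ form an algebraic set of dimension at most $d$. If $F$ is a $d$-dimensional component of this set, then $\Theta\ge c[F]$.

\item \emph{The Ohsawa--Takegoshi theorem, in the form used in Demailly's approximation theorem} \cite[Chapter 13]{Dem2}. For $v\in\Lc(Z)$ there is a constant $C$ with the following property. For each integer $q\ge1$ there are finitely many regular functions $g_i$ on $Z$ with
\[
\int_Z|g_i|^2e^{-2qv-C\ell_Z}(dd^c\ell_Z)^e<\infty,\qquad qv\le\log\max_i|g_i|+O(1).
\]
To obtain this affine form, compactify $Z$ so that its boundary supports an ample divisor, and regard $v$ as a singular metric on a line bundle $L$ supported on the boundary. The $g_i$ form an orthonormal basis of the $L^2$ sections of $qL+A$, where $A$ is a fixed sufficiently ample divisor supported on the boundary.

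\item \emph{The lemma of Darvas, Di Nezza and Lu} \cite[Lemma 4.3]{DDL}. Let $\varphi\le\psi$ be locally bounded elements of $\Lc(Z)$, and let $\beta>1$. Suppose that $\int_Z(dd^c\varphi)^e>0$ and
\[
\beta^e\int_Z(dd^c\varphi)^e>(\beta^e-1)\int_Z(dd^c\psi)^e.
\]
Then there is a psh function $v\not\equiv-\infty$ on $Z$ with $v+(\beta-1)\psi\le\beta\varphi$. This is the cited lemma applied to $\varphi-C\ell_Z$ and $\psi-C\ell_Z$ on a smooth compactification, with the pullback of $C$ times the Fubini--Study form as reference form.

\item \emph{The first main theorem} \cite{NW}. Let $\varphi_1,\varphi_2$ be algebraic weights on $M$. Suppose that $\varphi_1+v\le\varphi_2+C$ on a dense Zariski open set, with $v\not\equiv-\infty$ psh. Then for every rational $\eta>0$, all meromorphic solutions outside a proper algebraic subset satisfy
\[
T(r,\varphi_1)\le T(r,\varphi_2)+\eta T(r)+O(1).
\]
Indeed, on a suitable smooth projective model the weights $\varphi_1,\varphi_2,\ell$ correspond to $\mathbb Q$-divisors $D_1,D_2,D$, and $D$ is big. The function $v$ defines a singular metric of semipositive curvature on $D_2-D_1$, which is therefore pseudo-effective. So $D_2-D_1+\eta D$ is big, and is $\mathbb Q$-linearly equivalent to an effective divisor. By the first main theorem, its characteristic function is bounded below along every curve not contained in that divisor.
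\end{enumerate}

\end{document}
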